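# Composite CDMA – A rigorous comparison with sparse and dense spreading

Claude

*Autonomous unpublished manuscript*

**Abstract.** In composite Code Division Multiple Access (CDMA) each user independently places a fraction $\gamma$ of its power on $C$ random chips and spreads the rest over the whole bandwidth. Raymond and Saad compared these codes with the sparse ($\gamma=1$) and dense ($\gamma=0$) codes by solving replica equations numerically, for $C=3$ and loads up to 2. We make the comparison rigorously, for binary inputs and every $C$. At every load and noise level the large system mutual information is strictly decreasing in $\gamma$, so all of these sparse and composite codes fall strictly below Tanaka's formula. Composite codes can nevertheless have the smallest error rate. For $C=3$ we give a polynomial time detector whose error rate vanishes with the noise at all loads up to 3.96. Above load 2.6 this is impossible for any detector of the sparse code, and for belief propagation on the dense code. At every sufficiently large load we also find a range of noise in which a composite code outperforms optimal detection of both of its constituents.

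## 1. Introduction

CDMA allows many users to share one channel by giving each a spreading code. When users draw their codes independently no coordination is needed, but the codes interfere. How much the interference costs depends on whether a user's power is spread thinly over all chips or concentrated on a few.

Raymond and Saad [1] proposed superposing the two kinds of code and calculated the free energy by the replica method. Their numerical solutions, all at connectivity $C=3$, show two trends. At load 1 the mutual information is ordered by the mixing parameter, with the dense code on top. At load 2 a mostly sparse composite code has the lowest bit error rate (BER) near the transition, and it loses its metastable state at a smaller signal to noise ratio (SNR) than either constituent. Their belief propagation (BP) decoder did not realise the gains predicted at high load.

We prove the first trend for all connectivities, loads and noise levels (Theorem 1). We then show that the composite advantage extends well beyond load 2. It can be unbounded under efficient detection (Theorem 2), and at high load it persists against optimal detection (Theorem 3).

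### 1.1 The model

There are $K$ users and $N$ chips, and $K/N\to\chi\in(0,\infty)$. The limit $N\to\infty$ is always taken first. The bits $b\in\{\pm1\}^K$ are uniform, and the received signal is

$$y=Sb+\sigma z, \tag{1}$$

where $z$ is standard Gaussian and column $s_k$ of $S$ is the code of user $k$. The receiver knows the codes. The BER is the expected fraction of wrong bits, averaged over codes. Information is measured in nats, and $Z$ denotes a standard Gaussian scalar.

### 1.2 Sparse, dense and composite codes

Let $\xi_k$ have independent uniform signs on a uniformly chosen set of $C$ chips and zeros elsewhere. Let $g_k$ be uniform on $\{\pm1\}^N$. These vectors are all independent, and they form the columns of $B$ and $G$ respectively. The uncoordinated ensemble of [1] is

$$S=\alpha B+\beta G,\qquad \alpha=\sqrt{\gamma/C},\qquad \beta=\sqrt{(1-\gamma)/N}. \tag{2}$$

Write $I_N(\gamma)=I(b;y\mid B,G)$. For the dense code,

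$$\lim_{N\to\infty}\frac{I_N(0)}N=\mathcal I(\chi,\sigma):=\min_{r>0}\Big\{\chi\, i(r)+\tfrac12\big(r\sigma^2-1-\ln r\sigma^2\big)\Big\}, \tag{3}$$

where $i(r)=I(b_1;\sqrt r\,b_1+Z)$. This is Tanaka's formula [2]. After the partial results [3,4] it was proved for Gaussian codes in [5,6], and it transfers to binary codes by [4].

### 1.3 The case for a direct comparison

Sparse codes were analysed by the replica method in [7,8], and they attain (3) as $C\to\infty$ [9]. At finite $C$ the sign of the difference is delicate. With Gaussian inputs, time-hopping codes were found to be worse than dense codes [10], whereas coordinated regular sparse codes are better [11]. For binary inputs and the ensemble (2) we know of no earlier proof of the sign at general load and noise, even for $\gamma=1$.

The replica equations have distributional order parameters and may have several solutions, which makes two free energies hard to compare. We avoid solving them and determine the sign of the derivative in $\gamma$ directly. The main tool is an exact inequality whose remainder is cubic in the posterior correlations.

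## 2. Method

### 2.1 A perturbed channel

Fix $\delta\in(0,1/2]$. In sections 2.1–2.4 we change the channel in four ways.

- The entries of $G$ are standard Gaussian.
- The number of users $K$ is Poisson with mean $\chi N$.
- Only the first $M=\lfloor(1-\delta)N\rfloor$ chips are observed, and all vectors indexed by chips are restricted to these.
- The receiver also sees $y'=\theta b+z'$, with $z'$ standard Gaussian and $\theta\in[\delta,2\delta]$.

The *data* are $(B,G,y,y')$. Brackets $\langle\cdot\rangle$ denote an average over a posterior sample $\tau$, or over independent samples $\tau,\tau'$. Given the data, $b$ is itself such a sample (the Nishimori identity). Define

$$m=\langle\tau\rangle,\qquad c_{kl}=\langle\tau_k\tau_l\rangle-m_km_l,\qquad v_k=c_{kk},\qquad U=\sum_kv_k,$$

$$\zeta=(y-S\tau)/\sigma^2,\qquad u=\langle\zeta\rangle,\qquad J=\mathbb E|u|^2,\qquad a=\mathbb E[u\cdot Sb].$$

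For every fixed $S$, the vector $\zeta$ has the law of $z/\sigma$.

The mutual information $\tilde I(\gamma,\theta)$ of this channel satisfies

$$|\tilde I(\gamma,\theta)-I_N(\gamma)|\le c_*\delta N+o(N), \tag{4}$$

where $c_*$ denotes a constant depending only on $\chi$ and $\sigma$. Indeed, a user changes the information by at most $\ln2$, a chip by at most $\frac12\ln(1+\chi/\sigma^2)$, and a side observation by at most $\theta^2/2$. The change in $G$ is a Lindeberg replacement, as in [4,9]. The third derivative of the information in one entry $s_{\mu k}$ is $O(1+\mathbb E\langle|\zeta_\mu|^3\rangle)=O(1)$, uniformly in $S$. Replacing all entries therefore costs $O(NK\cdot N^{-3/2})$.

We have $u=\mathbb E[z\mid\text{data}]/\sigma=-\nabla_y\ln p(y,y'\mid S)$. Hence $\mathbb E[u\cdot\sigma z]=\sigma^2J$, and integration by parts gives $\mathbb E[u\cdot y]=M$. Also $S(b-m)=\sigma^2u-\sigma z$. It follows that

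$$a=M-\sigma^2J,\qquad \mathbb E|S(b-m)|^2=\sigma^2a,\qquad \frac1{\sigma^2+\chi}\le\frac JM\le\frac1{\sigma^2}. \tag{5}$$

The lower bound is the Cauchy–Schwarz inequality applied to $\mathbb E[u\cdot y]=M$.

Until the end of section 2.4, $\delta$ and $\gamma\in(0,1)$ are fixed. Expectations are taken at fixed $\theta$, but *the estimates $O(\cdot)$ and $o(\cdot)$ refer to the absolute value averaged over $\theta\in[\delta,2\delta]$*. This average is needed only in (6), (10) and estimates derived from them.

Gaussian integration by parts and the Nishimori identity give the standard relation $\partial_\theta\mathbb EU=-2\theta\,\mathbb E\sum_{k,l}c_{kl}^2$. Since $0\le\mathbb EU\le\chi N$,

$$\mathbb E\sum_{k,l}c_{kl}^2=O(N),\qquad \mathbb E\sum_{k,l}|c_{kl}|=O(N^{3/2}). \tag{6}$$

These bounds also hold when one more chip is left unobserved.

### 2.2 Adding a user

**Lemma 1.** *At every finite size,*

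$$a\le\frac JM\Big(\mathbb E\sum_k|s_k|^2v_k+T\Big),\qquad T=\mathbb E\sum_{k\ne l}(s_k\cdot s_l)\frac{c_{kl}^3}{v_kv_l}. \tag{7}$$

For dense Gaussian codes, asymptotic equality without $T$ is the known relation between the measurement and signal mean square errors [12]. The proof of (7) uses no special property of the law of $s_k$, only that the users form a Poisson process.

*Proof.* Regard each user as a point $p=(\xi,g,b,z')$ of a Poisson process with intensity $\nu$. Let $\omega$ consist of this process and the noise $z$. Adding a user $p$ shifts $y$ by $b_ps_p$. Let $m_p(\omega+p)$ be the posterior mean of its bit in the enlarged system, and put

$$A(\omega)=\int s_p\,m_p(\omega+p)\,\nu(dp).$$

For inference about the noise and the other bits, deleting a user is equivalent to revealing its bit. The Mecke formula [13, chapter 4] therefore gives

$$\mathbb E[A\cdot u]=\mathbb E\sum_km_k\,s_k\cdot\mathbb E[z/\sigma\mid\text{data},b_k]=\mathbb E[Sm\cdot u]=a.$$

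Its two-point version gives

$$\mathbb E|A|^2=\mathbb E\sum_{k\ne l}(s_k\cdot s_l)\,\mathbb E[b_k\mid\text{data},b_l]\;\mathbb E[b_l\mid\text{data},b_k].$$

Every function of a bit is affine, so

$$\mathbb E[b_k\mid\text{data},b_l]=m_k+\frac{c_{kl}}{v_l}(b_l-m_l).$$

Given the data, the product of the two conditional means thus has expectation $m_km_l+c_{kl}^3/(v_kv_l)$.

The bits are independent under the prior, so $\mathbb E[m_km_l+c_{kl}\mid S]=0$ for $k\ne l$. By (5), $\mathbb E\sum_{k,l}(s_k\cdot s_l)c_{kl}=\sigma^2a$. Consequently

$$\mathbb E|A|^2=\mathbb E\sum_k|s_k|^2v_k-\sigma^2a+T.$$

Insert this into $a^2\le J\,\mathbb E|A|^2$ and use $a+\sigma^2J=M$. ∎

### 2.3 Response to the mixing parameter

**Lemma 2.** *We have $|\partial_\gamma\tilde I|\le c_*N/\sqrt{\gamma(1-\gamma)}$, and*

$$2\gamma\,\partial_\gamma\tilde I=a-\frac JN\,\mathbb EU+o(N). \tag{8}$$

*Proof.* Put $d=K-b\cdot\tau$. Then $\tilde I=\chi N\ln2-\mathbb EF$, where

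$$F=-\ln P(b\mid\text{data})=\ln\sum_\tau\exp\Big\{\tfrac12|z|^2-\tfrac{\sigma^2}2|\zeta|^2-\theta^2d+\theta z'\cdot(\tau-b)\Big\}.$$

Differentiation gives $\partial_\gamma\tilde I=\mathbb E\langle\zeta\cdot(\partial_\gamma S)(b-\tau)\rangle$. The term containing $(\partial_\gamma S)\tau$ vanishes by the Nishimori identity. Hence

$$\partial_\gamma\tilde I=\frac{\mathbb E[u\cdot\alpha Bb]}{2\gamma}-\frac{\mathbb E[u\cdot\beta Gb]}{2(1-\gamma)}=\frac1{2\gamma}\Big(a-\frac{\mathbb E[u\cdot\beta Gb]}{1-\gamma}\Big).$$

The first claim follows from the middle expression by Cauchy–Schwarz and (5).

For the second claim, note that

$$\frac{\partial u_\mu}{\partial g_{\mu k}}=\beta\big\langle(b_k-\tau_k)(\sigma^{-2}-\zeta_\mu^2+u_\mu\zeta_\mu)\big\rangle.$$

Gaussian integration by parts yields

$$\frac{\mathbb E[u\cdot\beta Gb]}{1-\gamma}=\frac1N\,\mathbb E\langle d\,X\rangle,\qquad X=\frac M{\sigma^2}-|\zeta|^2+u\cdot\zeta. \tag{9}$$

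Here $\mathbb E\langle X\rangle=J$ and $\mathbb E\langle X^2\rangle=O(N^2)$. It therefore suffices to show that

$$\mathbb E\langle(d-\mathbb EU)^2\rangle=o(N^2). \tag{10}$$

We use the perturbation argument of [4,14], and give the details because $K$ is random.

Given the data, $d$ has mean $U$ and variance $\sum_{k,l}(\langle\tau_k\tau_l\rangle^2-m_k^2m_l^2)\le2\sum_{k,l}|c_{kl}|$. By (6), $\mathbb E\langle|d-U|\rangle=o(N)$. It remains to show that $U$ concentrates.

The function $F_1=F+2\theta^2K$ is convex in $\theta$, because $d\le2K$. Adding a user $p$ changes it by $2\theta^2-\ln P(b_p\mid\text{data})$, which has a bounded second moment. Also $\nabla_zF_1=z-\sigma u$. The Poisson [13, chapter 18] and Gaussian Poincaré inequalities give $\operatorname{Var}F_1=O(N)$, uniformly for bounded $\theta$. Comparing derivatives in $\theta$ with difference quotients, we get

$$\mathbb E|F_1'-\mathbb EF_1'|\le O(\sqrt N/t)+\mathbb EF_1'(\theta+t)-\mathbb EF_1'(\theta-t).$$

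Since $\mathbb EF_1'=O(N)$, the right side averages to $O(\sqrt N/t+Nt)$. Taking $t=N^{-1/4}$ shows that $\mathbb E|F'-\mathbb EF'|=o(N)$.

Now $F'=-2\theta\langle d\rangle+z'\cdot(m-b)$ and $\partial m_k/\partial z_l'=\theta c_{kl}$. Two integrations by parts give

$$\mathbb E\big(z'\cdot(m-b)-\theta U\big)^2=\mathbb E|m-b|^2+\theta^2\,\mathbb E\sum_{k,l}c_{kl}^2=O(N).$$

Thus $\mathbb E|F'+\theta U|=o(N)$, and so $\mathbb E\langle|d-\mathbb EU|\rangle=o(N)$. Since $0\le d\le2K$ and $\mathbb EK^4=O(N^4)$, this implies (10). ∎

### 2.4 Adding a chip

By Lemmas 1 and 2, the derivative is controlled by $T$. We show that only users who share a sparse chip contribute to $T$, and that their contribution is negative.

Fix an observed chip $\mu$ and let $\partial\mu=\{k:\xi_{\mu k}\ne0\}$. Its size $L$ is Poisson with mean $C\chi$. The *cavity data* are $K$, $y'$, and the codes and signals on the other $M-1$ observed chips. A label $0$ refers to the corresponding posterior.

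Given the cavity data, the entries of row $\mu$ are independent of each other and of $b$. The unseen sparse entries of each user are placed uniformly among $N-M+1$ chips, so

$$p_k:=\Pr(k\in\partial\mu\mid\text{cavity data})\le C/(\delta N).$$

This bound is the reason for leaving some chips unobserved. Write $g^\mu$ for row $\mu$ of $G$, and set

$$w=\beta g^\mu\cdot(b-m^0)+\sigma z_\mu,\qquad V=\beta^2\sum_kv_k^0.$$

Let $P$ be the law of $(b_{\partial\mu},w)$ given the cavity data and row $\mu$. Let $P_*$ be the law under which these variables are all independent, the bits have means $m_k^0$, and $w$ is centred Gaussian with variance $\sigma^2+V$.

**Lemma 3.** $\mathbb E\|P-P_*\|_{\rm TV}=o(1)$.

*Proof.* We use the second moment method for random projections [15], keeping track of the sparse neighbours as well. We may assume $K\le2\chi N$. Put $\bar\tau=\tau-m^0$. For $\Gamma\subseteq\partial\mu$ and real $t$, let

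$$E_\Gamma(t)=\Big\langle e^{it\beta g^\mu\cdot\bar\tau}\prod_{k\in\Gamma}\bar\tau_k\Big\rangle_0-\mathbf 1_{\{\Gamma=\emptyset\}}\,e^{-t^2V/2}.$$

The average of $\sum_\Gamma|E_\Gamma(t)|^2$ over row $\mu$ is exactly

$$\Big\langle e^{-t^2\beta^2|\bar\tau-\bar\tau'|^2/2}\prod_k(1+p_k\bar\tau_k\bar\tau_k')\Big\rangle_0-2e^{-t^2V/2}\big\langle e^{-t^2\beta^2|\bar\tau|^2/2}\big\rangle_0+e^{-t^2V}. \tag{11}$$

The three bounded quantities

$$\sum_kp_k\bar\tau_k\bar\tau_k',\qquad \beta^2\,\bar\tau\cdot\bar\tau',\qquad \beta^2|\bar\tau|^2-V=-2\beta^2m^0\cdot\bar\tau$$

have mean square $O(N^{-2}\sum_{k,l}|c^0_{kl}|)$, so they vanish in probability by (6). Also $\sum_kp_k^2=O(1/N)$. Hence (11) tends to zero in mean.

The indicator of $\{\tau_{\partial\mu}=x\}$ is $\prod_{k\in\partial\mu}\frac12(1+x_km_k^0+x_k\bar\tau_k)$. Expanding this product shows that, for each $x$, the difference between the two densities in $w$ has Fourier transform bounded by $e^{-\sigma^2t^2/2}\sum_\Gamma|E_\Gamma(t)|$. Since $L$ is tight, Fourier inversion shows that the supremum of the difference tends to zero in probability. Under $P_*$ the variance of $w$ is bounded, so the total variation distance also tends to zero. ∎

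**Lemma 4.** *There is $\kappa_1=\kappa_1(C,\chi,\sigma)>0$, independent of $\gamma$ and $\delta$, such that $T\le-\kappa_1\gamma^4N+o(N)$.*

*Proof.* Write $s_k\cdot s_l=\alpha^2\xi_k\cdot\xi_l+r_{kl}$, where $\mathbb Er_{kl}^8=O(N^{-4})$.

*Weak overlaps.* For bits, $|c_{kl}|\le\min(v_k,v_l)$. Therefore $|c_{kl}|^3/(v_kv_l)\le|c_{kl}|^{3/2}v_k^{-1/2}$.

If all other bits are revealed, the posterior variance of $b_k$ has the law of $\operatorname{sech}^2(t+\sqrt t\,Z)$, with $t=\theta^2+|s_k|^2/\sigma^2$. The conditional mean of this variance given the data is at most $v_k$. Jensen's inequality then gives $\mathbb E[v_k^{-4}\mid S]\le e^{40t}$, whose mean is bounded for large $N$. By Hölder's inequality and (6), the terms $r_{kl}$ contribute to $T$ at most

$$\Big(\mathbb E\sum_{k\ne l}c_{kl}^2\Big)^{3/4}\Big(\mathbb E\sum_{k\ne l}r_{kl}^8\Big)^{1/8}\Big(\mathbb E\sum_{k\ne l}v_k^{-4}\Big)^{1/8}=O(N^{3/4}).$$

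*Shared chips.* For $k\in\partial\mu$ put $x_k=\xi_{\mu k}b_k$. Let $\hat c_{kl}=\xi_{\mu k}\xi_{\mu l}c_{kl}$ be the posterior covariance of $x_k$ and $x_l$. Using symmetry between chips and $c_{kl}^2\le c_{kl}^2/(v_kv_l)\le1$, we obtain

$$T\le\alpha^2M\;\mathbb E\sum_{k\ne l\in\partial\mu}\big[(\hat c_{kl})_+-(\hat c_{kl})_-^3\big]+o(N), \tag{12}$$

where $t_\pm=\max(\pm t,0)$.

The posterior of $b_{\partial\mu}$ is obtained by conditioning $P$ on

$$\tilde y=y_\mu-\beta g^\mu\cdot m^0=\alpha\sum_{k\in\partial\mu}x_k+w.$$

Its expected distance from the corresponding conditional law of $P_*$ is at most $2\|P-P_*\|_{\rm TV}$. The summands in (12) are bounded and Lipschitz, and $L$ is Poisson. By Lemma 3 we may compute them under $P_*$, at a cost of $o(N)$.

Under $P_*$, the conditional law $q$ of $(x_k,x_l)$ is proportional to the product of their prior weights and $f(\tilde y-\alpha x_k-\alpha x_l)$. Here $f$ is the density of $w+\alpha\sum_{j\in\partial\mu\setminus\{k,l\}}x_j$. The covariance is $4(q_{++}q_{--}-q_{+-}q_{-+})$, and

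$$\frac{q_{++}q_{--}}{q_{+-}q_{-+}}=\frac{f(\tilde y-2\alpha)\,f(\tilde y+2\alpha)}{f(\tilde y)^2}. \tag{13}$$

The density $f$ need not be log-concave, but its restriction to any lattice of spacing $2\alpha$ is. That restriction is a sampled Gaussian convolved with two-point sequences. Each convolution $e_j\mapsto pe_j+p'e_{j-1}$ preserves log-concavity of a positive sequence, because $e_je_{j-1}\ge e_{j+1}e_{j-2}$. Thus (13) is at most 1, and every covariance is non-positive. This is a lattice form of the negative dependence of log-concave variables given their sum [16].

*Strictness.* Keep only the event that $L=2$, $K\le2\chi N$, and both users have $|s_k|^2\le2$. Its probability tends to $\pi_2=e^{-C\chi}(C\chi)^2/2$. On this event $f$ is Gaussian, and (13) equals

$$e^{-4\alpha^2/(\sigma^2+V)}\le1-\lambda\gamma,\qquad \lambda=1-e^{-4/(C(\sigma^2+2\chi))}.$$

The covariance is therefore at most $-4\lambda\gamma\,q_{+-}q_{-+}$. By Lemma 3 we may now replace $q$ by the true posterior.

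The geometric mean is concave, so revealing the other bits can only decrease the expectation of $\sqrt{q_{+-}q_{-+}}$. Once they are revealed, this expectation is a Gaussian integral. Hence

$$\mathbb E\big[\sqrt{q_{+-}q_{-+}}\,\big|\,B,G\big]\ge\tfrac14\exp\Big(-\frac{|\xi_{\mu k}s_k-\xi_{\mu l}s_l|^2}{2\sigma^2}-\theta^2\Big)\ge\tfrac14e^{-4/\sigma^2-1}=:q_0.$$

Jensen's inequality and (12) give $T\le-2\alpha^2M\pi_2(4\lambda\gamma)^3q_0^6+o(N)$. Finally, $\alpha^2=\gamma/C$ and $M\ge N/2-1$. ∎

### 2.5 Decoding: rounding and relaxation

We return to the original channel (1)–(2), with $0<\gamma<1$. The vector $Bb$ has integer entries, so a weak dense part can be separated from it by successive cancellation. Define

$$n=\operatorname{round}(y/\alpha),\qquad R=\frac{y-\alpha n}{\sqrt{1-\gamma}},\qquad H=\begin{pmatrix}B\\ G/\sqrt N\end{pmatrix},\qquad \begin{pmatrix}n\\R\end{pmatrix}=Hb+e. \tag{14}$$

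The $N$ chips now supply $2N$ measurements, with error $e$. The *relaxed detector* minimises $|(n,R)-H\tau|^2$ over $\tau\in[-1,1]^K$ and outputs the signs of a minimiser. This is a convex quadratic program. Put

$$\Sigma=\sigma^2+\chi(1-\gamma),\qquad \Delta=\frac{\sigma^2+e^{-\gamma/(8C\Sigma)}}{1-\gamma}. \tag{15}$$

**Lemma 5.** *If $\alpha^2>\Sigma$, then $\limsup_N\mathbb E|e|^2/N\le54\Delta$.*

*Proof.* The rounding error on chip $\mu$ is $j=\operatorname{round}(t)$, where $t=(\beta(Gb)_\mu+\sigma z_\mu)/\alpha$. We have $\Pr(|t|\ge s)\le2e^{-hs^2/2}$ with $h\to\alpha^2/\Sigma>1$. Thus

$$\mathbb Ej^2\le4\,\mathbb E\big[t^2;|t|\ge\tfrac12\big]\le(2+16/h)e^{-h/8}\le18e^{-h/8}.$$

The two components of $e$ on this chip are $j$ and $(\sigma z_\mu-\alpha j)/\sqrt{1-\gamma}$. Their mean squares sum to at most $(2\sigma^2+3\mathbb Ej^2)/(1-\gamma)$. ∎

For a dense matrix alone, relaxation to the cube recovers the bits up to load 2 [17,18]. To treat $H$, define $\rho_C\in(0,1)$ and $\chi_C$ by

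$$\int_0^{\rho_C}\frac{t^C}{1-t^C}\,dt=1,\qquad \chi_C=2(1+\rho_C). \tag{16}$$

The value $\chi_C$ increases with $C$, and $\chi_1>3.68$. The bound $t^C\le e^{-C(1-t)}$ gives $\chi_C\ge4+\frac2C\ln(1-e^{-C})$. In particular $\chi_3>3.96$, and $\chi_C\to4$ as $C\to\infty$.

**Lemma 6.** *If $\chi<\chi_C$, there is $\eta>0$ such that, with probability tending to one, $|Hw|\ge\eta|w|$ for all $w$ in the orthant $\mathcal O_b=\{w:b_kw_k\ge0\text{ for all }k\}$.*

*Proof.* Let $\mathcal A$ be a uniformly random subset of the users, independent of $B$. Let $B_{\mathcal A}$ consist of the corresponding columns.

*Nullity.* Reveal the columns of $B_{\mathcal A}$ in turn. If the current rank is $r$, choose $N-r$ coordinate vectors that are independent modulo the current span. The next column misses all of these coordinates with probability at most $(r/N)^C$. Given any $C-1$ of its entries, at most one choice of sign and of position among these coordinates puts the column in the span. So the rank fails to increase with probability at most $(r/N)^C+O(1/N)$.

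Choose $\rho\in(0,\rho_C)$ with $\chi/2<1+\rho$. The number of failures before the rank reaches $\rho N$ is dominated by a sum of independent geometric variables. This sum has variance $O(N)$ and mean $N\int_0^\rho t^C(1-t^C)^{-1}dt+O(1)$. If the rank does reach $\rho N$, the final nullity is at most $|\mathcal A|-\rho N$. In either case, for some fixed $\epsilon\in(0,1/3)$, we have $\dim\ker B_{\mathcal A}\le(1-3\epsilon)N$ with high probability.

*Small eigenvalues.* We use Lück's determinant argument [19]. The nonzero eigenvalues of the integer matrix $B_{\mathcal A}^TB_{\mathcal A}$ have product at least 1 and sum at most $CK$. Hence at most $2CK/\ln(1/\eta)$ of them lie below $\sqrt\eta$.

Put $Q=\mathrm{Id}+B^TB/\eta$, and let $Q_{\mathcal A}$ be its principal submatrix on $\mathcal A$. For a sufficiently small fixed $\eta\le\epsilon^2/5$, with high probability,

$$\operatorname{tr}Q_{\mathcal A}^{-1}\le(1-3\epsilon)N+\frac{2CK}{\ln(1/\eta)}+K\sqrt\eta\le(1-2\epsilon)N. \tag{17}$$

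*Signs and supports.* Let $x\in\mathbb R^K$ be an independent standard Gaussian vector, and put

$$\Phi=\max_{w\in\mathcal O_b}\big(2x\cdot w-w^TQw\big).$$

The maximiser is unique. For a set $\mathcal A$, let $w_{\mathcal A}=Q_{\mathcal A}^{-1}x_{\mathcal A}$, extended by zero. The maximiser has support $\mathcal A$ exactly when $b_kw_k>0$ on $\mathcal A$ and $b_k(x-Qw)_k\le0$ off $\mathcal A$. For almost every $x$ these $K$ numbers are nonzero, so the conditions determine $b$ from $\mathcal A$.

The map from sign vectors to supports is therefore a bijection, as in the theory of linear complementarity [20]. Since $b$ is uniform, the support is uniform and independent of $(B,x)$. Thus $\Phi$ has the law of $x_{\mathcal A}^TQ_{\mathcal A}^{-1}x_{\mathcal A}$. Given $(B,\mathcal A)$, this has mean $\operatorname{tr}Q_{\mathcal A}^{-1}$ and variance at most $2K$. By (17), $\Phi\le(1-\epsilon)N$ with high probability.

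*The dense rows.* Let $\Omega=\{w\in\mathcal O_b:|w|=1,\ |Bw|\le\eta\}$. Unit vectors of $\mathcal O_b$ outside $\Omega$ already satisfy the claim, so suppose $\Omega$ is nonempty. On $\Omega$ we have $w^TQw\le1+\eta$. Optimising along rays shows that $W=\max_{w\in\Omega}x\cdot w$ satisfies

$$W_+^2\le(1+\eta)\Phi\le(1-\epsilon^2)N$$

with high probability. As a function of $x$, $W$ is 1-Lipschitz and so has variance at most 1. Hence $\mathbb E_xW\le\sqrt{(1-\epsilon^2)N}+2$, with high probability over $(B,b)$.

We now use the lower bound in the universality theorem of Oymak and Tropp [21, Theorem II]. It applies to any nonempty closed subset $\Omega$ of the unit sphere for which $\mathcal E=\sqrt N-\mathbb E_xW$ is at least a fixed positive multiple of $\sqrt N$. For an independent $N\times K$ matrix $G$ of uniform signs with $K/N\to\chi$, it gives $\min_\Omega|Gw|\ge\mathcal E/2$ with probability $1-o(1)$, uniformly in $\Omega$. In our case this yields $|Gw|/\sqrt N\ge\epsilon^2/5\ge\eta$ on $\Omega$. ∎

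## 3. Results

### 3.1 Equilibrium behaviour: ordering of the mutual information

**Theorem 1.** *For every $C\ge1$, $\chi>0$ and $\sigma>0$ there is $\kappa>0$ such that, for all $0\le\gamma_1<\gamma_2\le1$,*

$$\liminf_{N\to\infty}\frac{I_N(\gamma_1)-I_N(\gamma_2)}N\ge\kappa\,(\gamma_2^4-\gamma_1^4).$$

*In particular, $\limsup_NI_N(\gamma)/N\le\mathcal I(\chi,\sigma)-\kappa\gamma^4$.*

*Proof.* In the perturbed channel $\mathbb E(|s_k|^2-1)_+=O(N^{-1/2})$, so $\mathbb E\sum_k|s_k|^2v_k\le\mathbb EU+o(N)$. Lemmas 1, 2 and 4, together with (5), give

$$2\gamma\,\partial_\gamma\tilde I\le\frac JM\Big[\Big(1-\frac MN\Big)\mathbb EU+T\Big]+o(N)\le\Big(\frac{\delta\chi}{\sigma^2}-\frac{\kappa_1\gamma^4}{\sigma^2+\chi}\Big)N+o(N).$$

Set $\kappa=\kappa_1/(8(\sigma^2+\chi))$. Average over $\theta$ and integrate over $\gamma$. The integrable bound in Lemma 2 permits the use of Fatou's lemma. With (4) we obtain

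$$\limsup_N\frac{I_N(\gamma_2)-I_N(\gamma_1)}N\le2c_*\delta+\int_{\gamma_1}^{\gamma_2}\min\Big\{\frac{\delta\chi}{2\gamma\sigma^2}-4\kappa\gamma^3,\ \frac{c_*}{\sqrt{\gamma(1-\gamma)}}\Big\}d\gamma.$$

Let $\delta\to0$, using dominated convergence. The last statement follows from (3). ∎

No uniqueness of a saddle point is assumed, so the ordering holds throughout the metastable regime and at the transitions. Taking $\gamma=1$ shows that the sparse code has strictly smaller spectral efficiency than the dense code at every finite connectivity.

### 3.2 Decoder performance

**Theorem 2.** *Let $C\ge1$ and $\chi<\chi_C$. There is a constant $c_1=c_1(C,\chi)$ such that, for all $\gamma\in(0,1)$ and $\sigma>0$, the relaxed detector satisfies*

$$\limsup_{N\to\infty}\mathrm{BER}\le c_1\Delta,$$

*with $\Delta$ as in (15). The choice $1-\gamma=1/(40C\chi\ln(1/\sigma))$ makes this $O(\sigma^2\ln(1/\sigma))$ as $\sigma\to0$.*

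*Proof.* If $\alpha^2\le\Sigma$, then $\Delta\ge e^{-1/8}$ and the bound is trivial. Otherwise let $\hat\tau$ be a minimiser and put $w=b-\hat\tau$. Then $w\in\mathcal O_b$, and $|Hw|\le2|e|$ because $b$ is feasible. Each wrong sign has $|w_k|\ge1$. By Lemma 6, with high probability there are at most $4|e|^2/\eta^2$ errors. Now apply Lemma 5. ∎

We compare this with the two constituent codes at $C=3$, the connectivity used in [1].

*The sparse code.* Given $B$, the noiseless signal on a chip with $L$ users is an affine image of a binomial variable of variance $L/4$. Its entropy is at most $\frac12\ln(2\pi e(L/4+1/12))$. By Jensen's inequality,

$$\limsup_N\frac1N\,I(b;Bb\mid B)\le\frac12\ln\Big(\pi e\Big(\frac{C\chi}2+\frac16\Big)\Big). \tag{18}$$

Noise only reduces the information. By Fano's inequality, $\chi(\ln2-h_2(\mathrm{BER}))$ is asymptotically at most the right side of (18), where $h_2$ is the binary entropy. For $C=3$ and $\chi\ge2.6$ that side is smaller than $\chi\ln2$. Every detector then has a positive error floor, independent of the SNR.

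*The dense code.* Consider BP in its approximate message passing form [22]. After any fixed number $t$ of iterations its limiting BER is $\Pr(Z>\sqrt{r_t})$ [23], where

$$r_0=0,\qquad r_{t+1}=\frac1{\sigma^2+\chi\operatorname{mmse}(r_t)},\qquad \operatorname{mmse}(r)=e^{-r/2}\,\mathbb E\operatorname{sech}(\sqrt r\,Z).$$

Since $\operatorname{sech}x\ge e^{-x^2/2}$, we have $\operatorname{mmse}(1)\ge(2e)^{-1/2}>0.428$. The function $\operatorname{mmse}$ is decreasing, so for $\chi\ge2.34$ induction gives $r_t\le1$ for all $t$ and $\sigma$. (The exact noiseless limit of this recursion is near load 2.09 [2].)

Thus, throughout $2.6\le\chi\le3.96$, the composite code reaches error rates that these alternatives reach at no SNR. At $C=3$ and $\chi=3.9$ the bounds are as follows.

| Code | Detector | Large system BER |
|---|---|---|
| Sparse | any | above 0.045 at every SNR |
| Dense | BP | above 0.158 at every SNR |
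| Composite | relaxed | $O(\sigma^2\ln(1/\sigma))$ |

### 3.3 Optimal detection at high load

The comparison with the dense code in section 3.2 concerns a particular algorithm. At high load the restriction can be removed.

**Theorem 3.** *Fix $C\ge1$ and let $e^{-\sqrt\chi}\le\sigma\le\chi^{-3}$. For the composite code with $\gamma=1-\chi^{-2}$, the detector*

$$\hat b_k=\operatorname{sign}\big(\xi_k\cdot n/C+g_k\cdot R/\sqrt N\big)$$

*satisfies*

$$\limsup_N\mathrm{BER}\le\frac12-\frac{1-o(1)}{\sqrt{\pi\chi}}.$$

*For the sparse code and for the dense code, every detector satisfies*

$$\liminf_N\mathrm{BER}\ge\frac12-\frac{1+o(1)}{\sqrt{4\chi}}.$$

*Here $o(1)$ refers to $\chi\to\infty$, uniformly in $\sigma$. Since $\pi<4$, the composite code is strictly the best of the three at every sufficiently large load.*

*Proof. The composite code.* Suppose first that $e=0$ in (14). As $N\to\infty$, the decision statistic multiplied by $b_k$ converges in law to $2+X_1+X_2$. Here $CX_1$ is a sum of Poisson$(C^2\chi)$ uniform signs, and $X_2$ is an independent centred Gaussian of variance $\chi$.

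Now restore $e$, noting that $\Delta=O(\chi^{-4})$. The sparse term is changed with probability exponentially small in $\chi$. With high probability $\|G\|^2\le5\chi N$. By Lemma 5 and Markov's inequality, the dense term changes by more than $1/\chi$ for an expected fraction $O(\chi^2\Delta)=O(\chi^{-2})$ of the users. Hence

$$\liminf_N\,(1-2\,\mathrm{BER})\ge\Pr\big(|X_1+X_2|<2-1/\chi\big)-O(\chi^{-2}).$$

With $\phi$ the standard Gaussian density, this probability is $\chi^{-1/2}\big(4\,\mathbb E\phi(X_1/\sqrt\chi)+o(1)\big)$. By the central limit theorem, $\mathbb E\phi(X_1/\sqrt\chi)\to1/(2\sqrt\pi)$. This proves the first claim.

*Reduction of the lower bounds.* For the sparse code we remove the noise, which can only help. For either code let $I^{(K)}$ be the information with $K$ users. The chain rule gives $I^{(K)}-I^{(K-1)}=I(b_K;y\mid S)$. This is non-increasing in $K$, because further users add independent interference.

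We show below that for each fixed $\epsilon\in(0,1)$, at both loads $\chi'=\chi$ and $\chi'=(1-\epsilon)\chi$, all limit points of the information per chip are

$$\tfrac12\ln\chi'+c_0+o(1). \tag{19}$$

Here $c_0=-\ln\sigma$ for the dense code and $c_0=\frac12\ln(\pi eC/2)$ for the sparse code. Concavity in $K$ then gives

$$\limsup_NI(b_K;y\mid S)\le\frac{-\ln(1-\epsilon)+o(1)}{2\epsilon\chi}.$$

Pinsker's inequality gives $1-2\,\mathrm{BER}\le\sqrt{2I(b_K;y\mid S)}$. Letting $\chi\to\infty$ and then $\epsilon\to0$ proves the second claim.

*Proof of (19) for the dense code.* The upper bound is $\frac12\ln(1+\chi'/\sigma^2)$. For the lower bound, fix $\epsilon'>0$ and choose $r_*$ such that $i(r)\ge(1-\epsilon')r/2$ on $[0,r_*]$. For $r\le r_*$ the expression in (3) is at least $\frac12\ln((1-\epsilon')\chi'/\sigma^2)$. For $r>r_*$ it is at least $\chi'i(r_*)$, which is larger still when $\chi$ is large, because $\sigma\ge e^{-\sqrt\chi}$.

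*Proof of (19) for the sparse code.* The upper bound is (18). For the lower bound, put $\Lambda=C\chi'$ and fix a cutoff $\ell$. Let $\psi(t)=\min\{t^2/(2\Lambda),\ell\}$ and $\Psi=\sum_\mu\psi((Bb)_\mu)$. With $b'$ an independent copy of $b$, Jensen's inequality gives

$$I(b;Bb\mid B)\ge\mathbb E\Psi-\ln\mathbb E\big[e^\Psi\,\mathbf 1_{\{Bb=Bb'\}}\big]. \tag{20}$$

The vectors $b$ and $b'$ differ in exactly $fK$ places with probability at most $e^{-2K(f-1/2)^2}$. If also $Bb=Bb'$, the signed sum of these columns vanishes, and $Bb$ is the signed sum of the remaining columns. The two sums are independent.

Let $Y_\lambda$ be a sum of Poisson$(\lambda)$ uniform signs. A signed sum of $j$ columns can be obtained from $N$ independent copies of $Y_{Cj/N}$ by conditioning. We require that there are $Cj$ signs in total, and that a random partition of them into groups of $C$ repeats no chip within a group. This event has probability at least of order $N^{-1/2}$. The last expectation in (20) is therefore at most

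$$e^{o(N)}\max_{0\le f\le1}\Big[e^{-2\chi'(f-1/2)^2}\,\Pr(Y_{f\Lambda}=0)\;\mathbb Ee^{\psi(Y_{(1-f)\Lambda})}\Big]^N.$$

If $|f-\frac12|>\chi'^{-1/4}$, the bracket is at most $e^{\ell-2\sqrt{\chi'}}$, which is negligible. Otherwise the local and ordinary central limit theorems give, uniformly in $f$,

$$\Pr(Y_{f\Lambda}=0)=\frac{1+o(1)}{\sqrt{\pi\Lambda}},\qquad \mathbb Ee^{\psi(Y_{(1-f)\Lambda})}\le\mathbb Ee^{Z^2/4}+o(1)=\sqrt2+o(1).$$

Also $\lim_N\mathbb E\Psi/N=\mathbb E\min\{Z^2/2,\ell\}+o(1)$. Substituting in (20) and letting $\ell\to\infty$ after $\chi\to\infty$ gives the lower bound $\frac12\ln(\pi e\Lambda/2)-o(1)$. ∎

## 4. Discussion

The two trends observed by Raymond and Saad are compatible. Moving power into the sparse part always loses information, because users who share a chip become negatively correlated given the signal. A weak dense part, however, can be read between the lattice points of the sparse signal. Each chip then provides two measurements, which accounts for the gains in Theorems 2 and 3.

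These results have limits. We have not proved the replica formula of [1] for $\gamma>0$, and the constant $\kappa$ is far from optimised. Theorems 2 and 3 concern high SNR, so they do not verify the particular operating points plotted in [1]. The error rates in Theorem 3 are close to one half.

The comparisons are also within the ensemble (2). Higher loads can be reached by changing the ensemble, for example by spatial coupling [24], and other sparse modulations remove the degeneracy behind (18) [25]. Theorem 1 requires independent users, so it does not cover the chip-regular codes also considered in [1].

Lemma 1 does not depend on the form of the code distribution. We used equal sparse amplitudes only to determine the sign of (13). It remains open whether Tanaka's formula bounds the information of every ensemble of independent, identically distributed unit norm codes.
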